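# Survivability and Width of the Percolation Transition in Finite Complex Networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** The width of the percolation transition of a network has been estimated from the survivability $S(p,l)$, the probability that a cluster reaches chemical distance $l$, computed on an infinite tree. Here we determine $S(p,l)$ in the finite network itself, beyond the length $l_N$ of a critical cluster. For random graphs with arbitrary expected degrees we prove an explicit formula for $\ln S$, with absolute constants in the error bound. For scale-free networks with $3<\lambda<4$ and $l_N\ll l\ll N$ it gives $S(p_c,l)=N^{-1/(\lambda-1)}\exp[-(c_*+o(1))(l/l_N)^{(\lambda-1)/2}]$, where $c_*=2\pi/\sin[\pi(\lambda-3)]$. Across the critical region $\ln S$ changes by $\kappa(p-p_c)l/p_c$, up to explicit errors, where $\kappa=-\cos[2\pi/(\lambda-1)]$. The same laws govern the upper tail of the diameter.

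## I. Introduction

Percolation is the basic model for random failures in a network and for the spread of an infection through it. The chemical length of a cluster then measures how long the surviving routes are, or how many generations an outbreak lasts. In a finite system the transition is rounded. On a lattice its width is set by the correlation length exponent [1].

For networks, Kalisky and Cohen [2] estimated the width from the survivability. Using a recursion on a tree, they proposed $S(p,l)=S(p_c,l)\exp[(p-p_c)l/p_c]$, and hence $\Delta p_c\sim p_c/l$. They then took for $l$ the length $l_N$ of a critical cluster [3]. This is of order $N^{1/3}$ in Erdős–Rényi (ER) graphs, and $N^{(\lambda-3)/(\lambda-1)}$ in scale-free (SF) networks with degree exponent $3<\lambda<4$. The exact scaling function for trees with finite offspring variance was given in Ref. [4]. A tree, however, has no loops and never runs out of hubs, and both effects matter once $l$ exceeds $l_N$.

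Much has since been proved about finite graphs. Typical critical clusters have metric scaling limits, in ER graphs [5] and in SF networks [6,7]. For rare clusters in SF networks, the tail of the *mass* is known [8]. For the *length*, Nachmias and Peres [9] bounded the probability that a critical ER graph has diameter above $xN^{1/3}$ by $e^{-cx^{3/2}}$, and upper bounds are available for heights of inhomogeneous trees [10]. Hartmann and Mézard [11] studied large deviations of the ER diameter numerically and raised the problem for SF graphs. We know of no earlier determination of either the tail exponent or its constant in the SF case.

In this paper we prove a formula for the survivability of a finite network with arbitrary expected degrees, Eq. (3). For SF networks it yields the exponent $(\lambda-1)/2$ and the constant $c_*$. It also shows that an exponential law of the form proposed in Ref. [2] holds beyond $l_N$, with a coefficient $\kappa<1$ that depends on $\lambda$. We treat general weights first, and then ER and SF graphs.

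## II. Graphs with Arbitrary Weights

We use the model of Norros and Reittu [12]. Node $j$ has expected degree $w_j>0$, and $W=\sum w_j$. Nodes $i\ne j$ are joined by a Poisson number of links with mean $w_iw_j/W$, and each link conducts with probability $p$. Put

$$a_j=w_j\sqrt{p/W},\qquad p_c=\frac{W}{\sum w_j^2},\qquad \mu=\sum a_j^2=\frac p{p_c},\qquad \Omega=\sum a_j .$$

The conducting graph $G$ has independent Poisson link numbers with means $a_ia_j$. We include self-loops with means $a_j^2/2$, which do not affect distances. For a set $K$ of nodes, let $a(K)=\sum_Ka_j$ be its *weight*, and let $q(K)=\sum_Ka_j^2$.

Let $S(p,l)$ be the probability that some node lies at distance $l$ from a random root. The root is $j$ with probability $w_j/W$, as for the end of a random link. Let $l_{\max}$ be the largest diameter of a cluster.

With $\psi(x)=x-\ln(1+x)$, define for real $n>0$

$$J_n=\max_{s\ge0}H(s),\qquad H(s)=\sum_j\psi(sa_j+ya_j^2)-\frac{s^2}2,\qquad y=\frac n\mu. \tag{1}$$

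The tree recursion for this model is

$$u_1=\Omega,\qquad u_{t+1}=f(u_t),\qquad f(u)=\sum_ja_j(1-e^{-a_ju}). \tag{2}$$

Call a positive integer $L$ *admissible* if $4u_L^2\le L$. It then remains admissible at every smaller $p$.

**Main result.** *Let $0<\mu\le2$ and let $L$ be admissible. Let $l\ge6L$ be an integer such that $J=J_l$ satisfies $100(J+1)\le l$. Then*

$$\ln S(p,l)=\ln\frac{\sqrt L}{\Omega}+l\ln\mu-J+O(\mathcal E), \tag{3}$$

$$\ln P(l_{\max}\ge l)=l\ln\mu-J+O(\mathcal E), \tag{4}$$

*with absolute implied constants, where*

$$\mathcal E=1+\sqrt J+\frac{J^{3/2}}{\sqrt l}+\frac{JL}{l}+L|\ln\mu| .$$

The proof occupies parts A–E, in which $c$ and $C$ denote positive absolute constants. We use four standard tools.

- **Harris inequality** [13]. Two decreasing functions of $G$ are positively correlated. A decreasing and an increasing function are negatively correlated.
- **BK inequality** [13]. The probability that two increasing events occur on disjoint sets of links is at most the product of their probabilities.
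- **Mecke formula** [14]. An expected sum over paths of $G$ equals a sum over sequences of distinct nodes $v_1,\dots,v_k$, with factor $\prod_{i<k}a_{v_i}a_{v_{i+1}}$, of the expectation with that path added to $G$.
- **Matrix-tree theorem.** A principal minor of a weighted Laplacian is the weighted sum of spanning forests rooted at the deleted nodes.

Paths are always self-avoiding.

### A. Elementary estimates

With $r=x/(1+x)$ we have $\psi(x)=\sum_{k\ge2}(1-1/k)r^k$. Hence, for $x\ge0$,

$$\psi(x)\ge\frac{x^2}{2(1+x)}+\frac{x^3}{6(1+x)^2}. \tag{5}$$

The function $\psi$ increases, while $\psi(x)/x^2=\int_0^1t\,dt/(1+tx)$ decreases. Rescaling $s$ in (1) therefore gives

$$J_n\le J_{\theta n}\le\theta^2J_n\qquad(\theta\ge1). \tag{6}$$

Write $x_j=sa_j+ya_j^2$ and $D_j=1+x_j$, and set

$$m=-H'(s)=s-\sum\frac{a_jx_j}{D_j},\qquad V=\sum\frac{a_j^2x_j}{D_j^2}.$$

The ratio $m/s=1-\sum(a_j^2+ya_j^3/s)/D_j$ increases strictly from $-\infty$ to $1$. Thus $H$ rises to a unique maximum at some $s>0$ and then falls. Inserting (5) in $J_n\ge H(s)$ and using $x_j\ge sa_j$, we get for every $s\ge0$

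$$2J_n\ \ge\ y\sum\frac{a_j^2x_j}{D_j}+\frac{s^2V}{3}-sm. \tag{7}$$

Finally, $f$ is increasing and $f(u)/u$ is decreasing. If $\theta=\min(1,f(\sqrt L)/\sqrt L)$, induction gives $u_t\ge\theta^t\sqrt L$. Admissibility forces $\theta\le2^{-1/L}\le1-1/(2L)$, so

$$f(u)\le\Big(1-\frac1{2L}\Big)u\qquad(u\ge\sqrt L). \tag{8}$$

### B. Long paths and loops

Let $\pi_t(v)$ be the probability that a path with $t$ links starts at $v$. Conditioning on $G-v$ and using Jensen's inequality gives $\pi_{t+1}(v)\le1-\exp[-a_v\sum_ja_j\pi_t(j)]$. By induction, $\pi_t(v)\le1-e^{-a_vu_t}\le a_vu_t$.

Call a path with $L$ links an *arm*. By the BK inequality, the mean number of nodes with two disjoint arms is at most $\mu u_L^2\le L/2$. A path with $3L$ links contains $L+1$ such nodes. Therefore

$$E[\text{number of clusters containing a path with }3L\text{ links}]\le\tfrac12. \tag{9}$$

The same holds for the graph induced on any fixed set of nodes. In particular, the decreasing event $\mathcal D$ that no such path exists has $P(\mathcal D)\ge1/2$.

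Let $\mathcal F$ be the event that $G$ is a forest, counting self-loops and double links as cycles. We show that

$$P(\mathcal F)\ge cL^{-1/2}e^{-CL|\ln\mu|}. \tag{10}$$

First let $\mu\le1$. Concavity gives $(1-e^{-x})(1-e^{-x'})\le1-e^{-xx'}$. Hence a given cycle of length $k\ge3$ is absent with probability at least $\exp(-\prod a_j^2)$, the product running over its nodes. For self-loops and double links the corresponding bounds are $e^{-a_j^2/2}$ and $e^{-a_i^2a_j^2/2}$. On $\mathcal D$ no cycle is longer than $3L$. The Harris inequality now gives $P(\mathcal F)\ge\frac12\exp(-\sum_{k\le3L}\mu^k/2k)$, which implies (10).

For $\mu>1$ we need a bound on $\chi=E\sum_Ka(K)^2$, where $K$ runs over clusters. Add an extra node of weight $h=L^{-1/2}$, and let $M$ be the total weight of the clusters linked to it. A cluster is linked with probability $1-e^{-ha(K)}\ge ha(K)/(1+ha(K))$, so $\chi\le E[M^2+M/h]$.

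Explore from the extra node, processing one node at a time. As in Sellke's construction [15], node $j$ is reached when the processed weight passes an independent exponential threshold $\xi_j$ of rate $a_j$. Thus $M>t$ implies $\Xi>t-h$, where $\Xi=\sum a_j1_{\{\xi_j\le t\}}$. With $z_j=e^{-a_jt/2}$ and $0\le r\le t/4$,

$$\frac d{dr}\ln Ee^{r\Xi}\le\sum a_j\frac{1-z_j^2}{1-z_j^2+z_j^{5/2}}\le2\sum a_j(1-z_j)=2f(t/2).$$

The second inequality reduces to $2z^2\le1+\sqrt z$. Markov's inequality at $r=t/4$, together with (8), gives $P(M>t)\le e^{-t^2/16L}$ for $t\ge4\sqrt L$. Hence $\chi\le CL$.

A forest is destroyed exactly when a link is added inside a cluster. By the Harris inequality,

$$\frac{dP(\mathcal F)}{d\ln p}=-\frac12E\Big[\sum_Ka(K)^2;\mathcal F\Big]\ge-CL\,P(\mathcal F).$$

Integrating from $p_c$ to $p$ completes the proof of (10).

### C. A product over clusters

The upper bound will reduce to the mean of

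$$\Pi_n=\prod_Ke^{-\psi(yq(K))}=e^{-y\mu}\prod_K\big(1+yq(K)\big).$$

Merging clusters decreases $\Pi_n$, so $E\Pi_n\le E[\Pi_n;\mathcal F]/P(\mathcal F)$. The numerator is a Gaussian integral. This is a weighted form of a known representation of spanning forests [16,17], which we derive directly.

A forest $F$ has probability $e^{-\Omega^2/2}w(F)$, where $w(F)=\prod_{ij\in F}a_ia_j$. Let $g$ be a standard Gaussian variable, $\zeta=\Omega+ig$ and $D_j(\zeta)=1+\zeta a_j+ya_j^2$. The Laplacian is $\Omega\,\mathrm{diag}(a)-aa^T$, so the matrix-tree theorem gives

$$\det[\mathrm{diag}\,D_j(\zeta)-aa^T]=\sum_Fw(F)\prod_K\big(|K|+yq(K)+ig\,a(K)\big).$$

Averaging over $g$ groups some trees into pairs, each with factor $-a(K)a(K')$. This is minus the total weight of the links that could join the pair. After joining, a tree $K$ arises once unsplit, with factor $|K|+yq(K)$, and once for each of its $|K|-1$ links, with factor $-1$. The average is therefore $\sum_Fw(F)\prod_K(1+yq(K))$.

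The determinant is a polynomial in $\zeta$, so we may shift the contour to $\zeta=s+it$:

$$E[\Pi_n;\mathcal F]=\int\frac{dt}{\sqrt{2\pi}}\;e^{\zeta^2/2-\zeta\Omega-y\mu}\prod_jD_j(\zeta)\cdot\Big(1-\sum_j\frac{a_j^2}{D_j(\zeta)}\Big). \tag{11}$$

Take $s$ to be the maximizer in (1), and set

$$\beta=1-\sum a_j^2/D_j,\qquad \sigma=\beta+V=1-\sum a_j^2/D_j^2 .$$

The condition $m=0$ reads $s\beta=y\sum a_j^3/D_j$, so $\beta>0$. The sum $\sum a_j^3/D_j^2$ is at most $s\beta/y$ and at most $V/s$. Taking the geometric mean, it is at most $\sigma/\sqrt y$.

The last factor in (11) therefore has modulus at most $\beta+|t|\sigma/\sqrt y$. Since $|D_j+ita_j|\le D_je^{t^2a_j^2/2D_j^2}$, the other factors have total modulus at most $e^{-J_n-\sigma t^2/2}$. Thus

$$E[\Pi_n;\mathcal F]\le e^{-J_n}(\sqrt\sigma+y^{-1/2}).$$

By (7), $\sigma\le1-\mu+2\sum a_j^2x_j/D_j\le|\ln\mu|+4J_n/y$. Combining this with (10), we obtain for $y\ge L$

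$$\ln E\Pi_n\le-J_n+C\big(1+\sqrt{J_n}+L|\ln\mu|\big). \tag{12}$$

### D. Upper bound

Let $X_1,X_2,\dots$ be independent nodes, independent of $G$, with $P(X_i=j)=a_j^2/\mu$. Let $P_n$ be the probability that $X_i$ and $X_j$ are at distance at least $|i-j|$ for all $i,j\le n$. This is a birthday problem on clusters, akin to the one that describes distances in weighted random trees [18].

If the cluster of the root reaches distance $l$, it contains a shortest path from the root with $n=l-L+1$ nodes, continued by an arm. Apply the Mecke formula to this path. The absence of shortcuts is a decreasing event and the arm is an increasing one, so

$$S(p,l)\le\frac{u_L}\Omega\,\mu^nP_n,\qquad n=l-L+1. \tag{13}$$

A shortest path with $l$ links contains $L+1$ subpaths with $l-3L$ links and disjoint arms at both ends. Using also the BK inequality,

$$P(l_{\max}\ge l)\le\frac{u_L^2}{L+1}\,\mu^nP_n,\qquad n=l-3L+1. \tag{14}$$

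In both cases $l/2\le n\le l$ and $y=n/\mu\ge L$.

By the Harris inequality, imposing $\mathcal D$ reduces $P_n$ by a factor of at most two. On the resulting event, $X_i$ and $X_j$ can share a cluster only if $|i-j|<3L$.

Let $X_i$ arrive at the $i$th point $T_i$ of an independent Poisson process of rate one. Put $\eta=(6L+2\ln4n)/n$. We have $P(T_{n+1}>n)\ge1/2$, and

$$P(T_{i+3L}-T_i>\eta n)\le2^{3L}e^{-\eta n/2}\le\frac1{4n}.$$

So with probability at least $1/4$, independently of $G$ and the $X_i$, we have $T_{n+1}>n$ and all these gaps with $i\le n$ are at most $\eta n$. Together with the previous event, this confines the arrivals in each cluster during $[0,n]$ to within time $\eta n$ of the first.

Given $G$, different clusters receive independent Poisson streams. A cluster with mean number $z=yq(K)$ of arrivals meets this condition with probability at most $e^{-z}(1+ze^{\eta z})$, as follows by integrating over the first arrival.

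For $\eta\le1$, the derivative of $\ln(1+ze^{\eta z})$ in $\eta$ is at most $\min(z,ez^2)$, which is at most $11\psi(z)$ by (5). The probability above is therefore at most $e^{-(1-11\eta)\psi(z)}$. For $11\eta<1$, Jensen's inequality gives

$$P_n\le8\,E[\Pi_n^{1-11\eta}]\le8\,(E\Pi_n)^{1-11\eta}.$$

Now $J\ge J_n\ge J(1-6L/l)$ by (6), and $\eta J\le C\mathcal E$ because $J\le l$. Equation (12) gives $\ln P_n\le-J+C\mathcal E$. If $11\eta\ge1$, then $J\le C\mathcal E$, and the same bound follows from $P_n\le1$. Inserting it in (13) and (14) proves the upper bounds in (3) and (4).

### E. Lower bound

Now put

$$n=l+L+7\sqrt{l(J+1)}\le2l,\qquad y=n/\mu .$$

By (6), $J_n\le4J$ and $J_n\le J+C\mathcal E$. Choose $s>0$ with $m=\sqrt V$. This is possible because $m$ runs from a negative value to infinity while $V$ stays bounded. For $v=s\sqrt V=sm$, Eq. (7) gives

$$v\le3+\sqrt{6J_n},\qquad y\sum a_j^2x_j/D_j\le2J_n+v. \tag{15}$$

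Since $x_j/D_j\le1-e^{-sa_j}+ya_j^2/D_j$, we have

$$s^2=v+s\sum a_jx_j/D_j\le sf(s)+2J_n+2v .$$

With (8), this yields

$$s^2\le CL(1+J). \tag{16}$$

Let $Q_k$ be the probability that $X_1,\dots,X_k$ lie in distinct clusters, all of them trees, of total weight at most $s$. It decreases with $k$. We first estimate $T=\sum_ke^{-n}n^kQ_k/k!$.

Let $B$ be the set of sampled nodes and $A$ the union of their clusters, with $b=a(B)$ and $\tau=a(A)$. By the matrix-tree theorem, the forests on $A$ rooted at $B$ have total weight $(b/\tau)\prod_{A\setminus B}\tau a_j$. The links touching $A$ have total mean $\tau\Omega-\tau^2/2$. Reading $b/\tau=1$ for empty $A$, we get

$$T=e^{-y\mu}\sum_{B\subset A,\ \tau\le s}\frac b\tau\,e^{-\tau\Omega+\tau^2/2}\prod_Bya_j^2\prod_{A\setminus B}\tau a_j. \tag{17}$$

We compare (17) with an auxiliary experiment. Independently, each node $j$ is placed in $B$ with probability $ya_j^2/D_j$, is given a uniform time $t_j\in[0,s]$ with probability $sa_j/D_j$, or is left out. Define

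$$Y(t)=a(B)+\sum_{t_j\le t}a_j-t .$$

Then $Y(s)$ has mean $-m=-\sqrt V$ and variance $V$. Let $\tau$ be the first zero of $Y$. All jumps are upward, so the one-sided Chebyshev inequality gives $P(\tau\le s)\ge P(Y(s)\le0)\ge1/2$.

On $\{\tau\le s\}$, let $A$ consist of $B$ and the nodes with $t_j\le\tau$. Then $a(A)=\tau$. We use the ballot theorem [19]: if jumps of total size $\tau-b$ occur at independent uniform times in $[0,\tau]$, a walk from $b$ with drift $-1$ stays positive before $\tau$ with probability $b/\tau$. With $\delta=s-\tau$, the pair $(B,A)$ thus has probability

$$\frac b\tau\prod_jD_j^{-1}\prod_Bya_j^2\prod_{A\setminus B}\tau a_j\prod_{j\notin A}(1+\delta a_j).$$

Comparison with (17) gives the identity

$$T=e^{-H(s)}E[e^{-R};\tau\le s],\qquad R=\frac{\delta^2}2-\sum_{j\notin A}\psi(\delta a_j).$$

Given $(B,A)$, a node outside $A$ has a time in $(\tau,s]$ with probability $\delta a_j/(1+\delta a_j)$. So by (5),

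$$R\le\frac\delta2\Big(\delta-\sum_{j\notin A}\frac{\delta a_j^2}{1+\delta a_j}\Big)=-\frac\delta2E[Y(s)\mid B,A].$$

It follows that $E[R;\tau\le s]\le\frac s2E|Y(s)|\le v/\sqrt2$. Jensen's inequality on $\{\tau\le s\}$ and (15) give

$$T\ge\tfrac12e^{-J_n-\sqrt2\,v}\ge e^{-9(J+1)}.$$

The terms of $T$ with $k<l+L$ sum to at most $e^{-(n-l-L)^2/2n}\le e^{-12(J+1)}\le T/2$, by the Poisson tail bound. Hence

$$Q_{l+L}\ge T/2\ge e^{-J-C\mathcal E}.$$

By the Mecke formula, $\mu^kQ_k$ is the mean of $\sum a_ia_j$ over ordered pairs at distance $k-1$ in tree clusters of weight at most $s$. Put

$$\Sigma=\sum_{k=l+1}^{l+L}\mu^kQ_k\ \ge\ L\mu^le^{-J-C\mathcal E}.$$

For fixed $i$, the partners $j$ counted here have total weight at most $s$. Thus $S(p,l)\ge\Sigma/(s\Omega)$, and (16) gives the lower bound in (3).

Similarly, the number $Z$ of tree clusters with weight at most $s$ and diameter at least $l$ has $EZ\ge\Sigma/s^2$. Conditioning on one such cluster and applying (9) to its complement gives $EZ^2\le\frac32EZ$. Therefore $P(Z>0)\ge(EZ)^2/EZ^2\ge\frac23EZ$. This gives the lower bound in (4) and completes the proof. ∎

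### F. Scaling form

Put $t_j=w_j(l/\sum w_i^2)^{1/2}$ and $s=\rho\sqrt{l/\mu}$. Equation (1) becomes

$$J=\max_{\rho\ge0}\Big[\sum_jg_\rho(t_j)+\Big(1-\frac1\mu\Big)\frac{l\rho^2}2\Big],\qquad g_\rho(t)=\psi(\rho t+t^2)-\frac{\rho^2t^2}2. \tag{18}$$

Only the last term in the bracket depends on $p$.

From now on $N\to\infty$, the symbol $\ll$ means that the ratio tends to zero, and constants may depend on the family of weights. The families of Secs. III and IV have $W\asymp N$, $p_c\asymp1$, and a length $l_N\asymp N^{1-2/\gamma}$ with $2<\gamma\le3$. We take $l_N\ll l\ll N$ and set $\Lambda=(l/l_N)^{\gamma/2}$, so that $1\ll\Lambda\ll l$.

For each family we will verify two properties. First, for some $c_*>0$,

$$\frac1\Lambda\sum_jg_{2\cos\phi}(t_j)\to-c_*\cos\gamma\phi\quad\text{uniformly for }0\le\phi\le\frac\pi2. \tag{19}$$

Second, for $1\le\mu\le2$, $u\le\Omega$ and $U=u/\sqrt{l_N}\ge1$,

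$$\mu-\frac{f(u)}u\ \ge\ \frac13\sum_ja_j^2\min(a_ju,1)\ \ge\ \frac{c\,U^{\gamma-2}}{l_N}. \tag{20}$$

The first inequality in (20) holds for all weights, since $1-(1-e^{-z})/z\ge\frac13\min(z,1)$. We now derive the consequences of (19) and (20).

Let $\epsilon=(p-p_c)/p_c$ and $\alpha=\epsilon l/\Lambda$. For $\epsilon\ge0$, put $U_*=C(1+\epsilon l_N)^{1/(\gamma-2)}$ with $C$ large. While the decreasing sequence $U_t=u_t/\sqrt{l_N}$ exceeds $U_*$, Eq. (20) gives $U_{t+1}\le U_t(1-cU_t^{\gamma-2}/2l_N)$. Then $U_t^{2-\gamma}$ grows by at least $c(\gamma-2)/2l_N$ per step, so $U_t\le U_*$ after $O(l_N)$ steps. For $\epsilon<0$ we use the $L$ obtained at $p_c$. There is thus an admissible $L$ with

$$L\asymp l_N(1+\epsilon_+l_N)^{2/(\gamma-2)},\qquad \frac Ll=O\Big(\frac{l_N}l+\alpha_+^{2/(\gamma-2)}\Big), \tag{21}$$

where the subscript $+$ denotes the positive part.

Suppose that $\alpha\to\alpha_0\in(-\infty,0]$, so that $\epsilon\to0$. For $\rho=2\cos\phi\in[0,2]$, the bracket in (18) divided by $\Lambda$ converges uniformly to $-c_*\cos\gamma\phi+2\alpha_0\cos^2\phi$. This limit is smaller at $\phi=0$ than at $\phi=\pi/\gamma$. Since $H$ rises and then falls, the maximizer eventually lies in $[0,2]$, and $J/\Lambda$ tends to the maximum of the limit.

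The conditions of the main result now hold, with $\mathcal E=o(\Lambda)$. Also $\ln(\sqrt L/\Omega)=-\gamma^{-1}\ln N+O(\mathcal E)$. Therefore

$$S(p,l)=N^{-1/\gamma}e^{-[I(\alpha_0)+o(1)]\Lambda},\qquad I(\alpha)=\max_{0\le\phi\le\pi/2}[\alpha\cos2\phi-c_*\cos\gamma\phi]. \tag{22}$$

In particular $I(0)=c_*$.

If $\alpha\to0$, from either side, we can say more. The maximizers in (18) at $p$ and at $p_c$ both tend to $2\cos(\pi/\gamma)$. Using each as a trial value in the other problem gives

$$J(p)-J(p_c)=[2\cos^2(\pi/\gamma)+o(1)]\,\epsilon l .$$

By (21), $JL/l=O(\sqrt\Lambda+\alpha^2\Lambda)$. Both $\alpha^2\Lambda$ and $L|\ln\mu|$ are $o(|\epsilon|l)$. Subtracting (3) at $p_c$ from (3) at $p$ yields

$$\ln\frac{S(p,l)}{S(p_c,l)}=[\kappa+o(1)]\frac{(p-p_c)l}{p_c}+O\Big(\sqrt\Lambda+\frac{\Lambda^{3/2}}{\sqrt l}\Big),\qquad\kappa=-\cos\frac{2\pi}\gamma. \tag{23}$$

At a fixed point $p\ne p_c$ of the critical window we have $|\epsilon|\asymp1/l_N$. There the last term of (23) is negligible whenever $1\ll l/l_N\ll N^{2/(3\gamma)}$. By (4), Eqs. (22) and (23) also hold for $P(l_{\max}\ge l)$, without the factor $N^{-1/\gamma}$.

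## III. Erdős–Rényi Graphs

For ER graphs $w_j=\langle k\rangle$. The same calculation covers any weights that are bounded below and have uniformly integrable third powers, such as SF networks with $\lambda>4$. Take $\gamma=3$ and

$$l_N=\frac{\sum w_j^2}{(\sum w_j^3)^{2/3}},$$

which equals $N^{1/3}$ for ER graphs. Then $\sum t_j^3=\Lambda$. Uniformly for $\rho\in[0,2]$,

$$g_\rho(t)=\Big(\rho-\frac{\rho^3}3\Big)t^3+O\big(t^3\min(t,1)\big).$$

Since $t_j\asymp w_j\sqrt{l/N}$, uniform integrability makes the summed remainder $o(\Lambda)$. Also $\rho-\rho^3/3=-\frac23\cos3\phi$. This proves (19) with $c_*=2/3$.

For (20), note that $a_j\ge c/\sqrt N$ and $u\le\Omega=O(\sqrt N)$. The sum is therefore at least $cu/\sqrt N\asymp U/l_N$. We conclude that

$$S(p_c,l)=N^{-1/3}\exp\Big[-\Big(\frac23+o(1)\Big)\Big(\frac l{l_N}\Big)^{3/2}\Big],\qquad\kappa=\frac12. \tag{24}$$

The exponent agrees with the upper bound of Ref. [9].

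## IV. Scale-Free Graphs

Take $w_j=(N/j)^{1/(\lambda-1)}$ with $3<\lambda<4$, which gives a degree distribution $P(k)\sim k^{-\lambda}$. Set $\gamma=\lambda-1$ and

$$l_N=\frac{\sum w_j^2}{w_1^2}=\Big(\frac{\lambda-1}{\lambda-3}+o(1)\Big)N^{(\lambda-3)/(\lambda-1)} .$$

Then $t_j=(j/\Lambda)^{-1/\gamma}$, so the left side of (19) is a Riemann sum with mesh $1/\Lambda\to0$ and range $N/\Lambda\to\infty$. We have $|g_\rho(t)|\le C\min(t^2,t^3)$, and $\min(z^{-2/\gamma},z^{-3/\gamma})$ is decreasing and integrable for $2<\gamma<3$. The sum thus converges, uniformly in $\rho\in[0,2]$, to

$$\gamma\int_0^\infty g_\rho(t)\,t^{-\gamma-1}dt=\int_0^\infty g_\rho'(t)\,t^{-\gamma}dt .$$

With $\omega=e^{i\phi}$ we can factor $1+\rho t+t^2=(1+\omega t)(1+\bar\omega t)$. This gives

$$g_\rho(t)=-2\,\mathrm{Re}\Big[\ln(1+\omega t)-\omega t+\frac{\omega^2t^2}2\Big],\qquad g'_\rho(t)=-2\,\mathrm{Re}\frac{\omega^3t^2}{1+\omega t}.$$

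Substituting $z=\omega t$ and rotating the contour back to the real axis, the integral becomes

$$-2\,\mathrm{Re}\,\omega^\gamma\int_0^\infty\frac{z^{2-\gamma}}{1+z}dz=-\frac{2\pi\cos\gamma\phi}{\sin[\pi(\lambda-3)]}.$$

This proves (19) with $c_*=2\pi/\sin[\pi(\lambda-3)]$.

For (20), note that $a_ju=\sqrt\mu\,Uj^{-1/\gamma}\ge1$ whenever $j\le U^\gamma$. Since $u\le\Omega$ implies $U^\gamma=O(N)$, there are at least $cU^\gamma$ such nodes. Each has $a_j^2\ge1/(U^2l_N)$, which proves (20).

Equation (22) now gives, for all $l_N\ll l\ll N$,

$$S(p_c,l)=N^{-1/(\lambda-1)}\exp\Big[-\Big(\frac{2\pi}{\sin[\pi(\lambda-3)]}+o(1)\Big)\Big(\frac l{l_N}\Big)^{(\lambda-1)/2}\Big]. \tag{25}$$

Equation (23) gives, on both sides of $p_c$,

$$S(p,l)=S(p_c,l)\exp\Big[\Big(-\cos\frac{2\pi}{\lambda-1}+o(1)\Big)\frac{(p-p_c)l}{p_c}\Big], \tag{26}$$

whenever $\sqrt\Lambda+\Lambda^{3/2}/\sqrt l\ll|p-p_c|\,l/p_c\ll\Lambda$. For example, $\lambda=3.5$ has $c_*=2\pi$ and $\kappa=(1+\sqrt5)/4$.

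## V. Summary and Conclusions

We have proved matching upper and lower bounds, Eqs. (3) and (4), for the survivability and the diameter of a finite network with arbitrary expected degrees. In SF networks with $3<\lambda<4$, the critical survivability is cut off beyond $l_N$ according to Eq. (25).

Near $p_c$, Eq. (26) has the form $S(p,l)\approx S(p_c,l)\exp[(p-p_c)/\Delta p_c]$ that defines the width in Ref. [2], with

$$\Delta p_c=\frac{p_c}{\kappa\,l},\qquad\kappa=-\cos\frac{2\pi}{\lambda-1}.$$

The coefficient $\kappa$ falls from $1$ to $1/2$ as $\lambda$ goes from $3$ to $4$. It equals $1/2$ for $\lambda>4$ and for ER graphs. Equation (22) gives the crossover to the subcritical phase. As $\alpha\to-\infty$ we have $I(\alpha)=|\alpha|+O(1)$, and the unit coefficient of the tree is recovered.

Our error bound does not resolve changes of $\ln S$ of order $\sqrt\Lambda$ or less, and it does not determine the rate for fixed $\alpha>0$. The proof uses the independence of links, so it does not cover graphs with exactly prescribed degrees.
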